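\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathbb O}
\newcommand{\Sp}{\mathbb S^6}
\newcommand{\db}{\overline\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Picard and Bloch theorems over octonions]{Picard and Bloch theorems for the slice Dirac operator over octonions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dirac operators, octonions, stem functions, Picard theorem, normal families, Bloch theorem}
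\subjclass[2020]{30G35, 30D35, 30D45, 30G20, 31B05}

\begin{abstract}
We study the values taken by functions in the kernel of the slice Dirac operator over octonions. For slice preserving functions we prove the great and little Picard theorems, with at most one exceptional value, and the Montel theorem. For arbitrary octonionic coefficients we prove the Bloch theorem, and we show that the omitted values of a nonconstant entire function have lower density zero at infinity, although they may fill an open set. The Picard theorem holds in every dimension: the gradient of an axially symmetric harmonic function on $\R^n$ is constant or omits at most one vector.
\end{abstract}
\maketitle

\section{Introduction}

In this article we ask which of the classical theorems on the range of a holomorphic function hold for the slice Dirac operator over octonions. The null solutions of the quaternionic Dirac operator
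\begin{equation}\label{dirac}
D=\frac{\partial}{\partial x_0}+e_1\frac{\partial}{\partial x_1}+e_2\frac{\partial}{\partial x_2}+e_3\frac{\partial}{\partial x_3}
\end{equation}
share the linear part of complex function theory, such as the Cauchy formula and the Taylor and Laurent expansions, see \cite{Sudbery}. They do not share its geometric part. Every holomorphic function of $x_0+x_1e_1$ is a null solution, and its range lies in a plane. Hence the theorems of Picard and Bloch are false for \eqref{dirac}.

The situation is better for the slice regular functions of Gentili and Struppa \cite{GS1,GS2}. Bisi and Winkelmann \cite{BW} proved a quaternionic Picard theorem, which was recently sharpened by Ren and Zhao \cite{RZ}. Theorems of Bloch type are given in \cite{DGS,XW}. These results depend on the fact that a slice regular function is induced by a holomorphic stem function.

Jin, Ren and Sabadini \cite{JRS} brought the two theories together. They wrote the octonions $\Oc$ as a union of quaternionic subalgebras, imposed \eqref{dirac} on each of them by means of $O(3)$-stem functions, and obtained integral formulas and series expansions for the resulting \emph{slice Dirac-regular} functions. Ghiloni \cite{Ghiloni} proved global forms of these formulas and a maximum principle. General domains are treated in \cite{DRZY}, and growth theorems for starlike mappings in \cite{YD}. To our knowledge, no theorem of Picard, Montel or Bloch type has been available in this class.

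By \cite{Ghiloni}, the slice Dirac-regular functions are those of the form
$$f(x+yI)=S(x,y)+I\,T(x,y),\qquad I^2=-1,$$
where $W=S+iT$ satisfies
\begin{equation}\label{intro}
2y\,\db W=p\,T
\end{equation}
with $p=2$. The usual proofs do not apply to this equation. Its solutions are not closed under products or compositions. Their Jacobian can change sign, so they fall outside Rickman's theorem \cite{Rickman} on quasiregular mappings. The similarity principle for generalized analytic functions \cite{Vekua} needs an integrable coefficient, whereas $1/y$ is not integrable near the real axis and does not become small under dilations.

We shall see that a geometric theory nevertheless exists. Suppose first that $f$ is slice preserving, that is, $S$ and $T$ are real. Then, near an essential singularity, $f$ takes every octonion as a value infinitely often, with at most one exception (Theorem \ref{picard}). A family omitting two fixed values is normal (Theorem \ref{montel}).

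For octonion-valued $S$ and $T$ this is no longer true. In contrast with the slice regular case, a nonconstant entire function may even omit an open set of infinite volume (Example \ref{wave}). Two theorems hold without any restriction. The omitted set has lower density zero at infinity, so that it never contains an open cone (Theorem \ref{density}). Moreover, a normalized function on the unit ball maps some open subset diffeomorphically onto a ball of universal radius (Theorem \ref{bloch}).

All the proofs work for every positive integer $p$ in \eqref{intro}. They therefore cover the slice functions in the kernel of the full octonionic Cauchy--Riemann operator, and they yield a Picard theorem for axially symmetric potential flows in $\R^n$.

We close with a word on the method and its sources. Away from the real axis we use the rescaling of Zalcman \cite{Zalcman} to obtain a Harnack inequality for $\log|W|$. The link between Harnack inequalities and Picard's theorem is familiar from \cite{Lewis}. Upper bounds are carried across the axis by the iteration of Domar \cite{Domar}; see \cite{Logunov} for a related theorem on harmonic functions. The main new step is Proposition \ref{growth}. It replaces the Jensen formula, and it shows that only an arbitrarily small fraction of the winding of $W$ can occur close to the axis.

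The paper is organized in the following way. In Section 2 we describe slice Dirac-regular functions through their stems, and in Section 3 we collect estimates for stems. Section 4 deals with the growth of stems that omit two values. Section 5 contains the Picard and Montel theorems. In Section 6 we study the omitted values of general functions, and in Section 7 we prove the Bloch theorem.

\section{Slice Dirac-regular functions}

We identify $\Oc$ with the Euclidean space $\R^8$, with standard basis $e_0=1,e_1,\dots,e_7$, and we set $\Sp=\{I\in\Oc:I^2=-1\}$. The elements of the complexification $\C^8$ are written $W=S+iT$ with $S,T\in\Oc$. The scalar $i$ is unrelated to the imaginary units of $\Oc$. We put $\re W=S$, $\im W=T$, $\overline W=S-iT$ and $|W|^2=|S|^2+|T|^2$. The complex bilinear extension of the inner product is denoted by a dot, and
$$Q(W):=W\cdot W=|S|^2-|T|^2+2i\langle S,T\rangle .$$

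We write $z=x+iy$ and $\db=\frac12(\partial_x+i\partial_y)$. The symbol $\Delta(z,r)$ denotes an open disc, and $|\nabla W|$ is the operator norm of the real differential. A \emph{symmetric domain} is an open set $U\subset\C$ which is invariant under conjugation and for which $U^+=U\cap\{y>0\}$ is connected. We set
$$\Omega_U=\{x+yI:\ x+iy\in U,\ I\in\Sp\}.$$
An integer $p\ge1$ is fixed throughout, and all constants may depend on it.

\begin{definition}
A \emph{$p$-stem} on $U$ is a real analytic map $W=S+iT:U\to\C^8$ such that $W(\bar z)=\overline{W(z)}$ and $2y\,\db W=pT$. For $y\neq0$ the equation reads
\begin{equation}\label{system}
S_x=T_y+\frac py\,T,\qquad S_y=-T_x .
\end{equation}
The induced function $f(x+yI)=S(z)+IT(z)$ on $\Omega_U$ is called \emph{$p$-regular}. If $S$ and $T$ are real valued, we say that $W$ is \emph{scalar} and that $f$ is \emph{slice preserving}.
\end{definition}

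\begin{theorem}[{\cite[Theorems 1--3]{Ghiloni}}]
A function on $\Omega_U$ is slice Dirac-regular in the sense of \cite{JRS} if and only if it is $2$-regular.
\end{theorem}

A direct computation shows that the $6$-regular functions are the real analytic slice functions annihilated by $\sum_{k=0}^7e_k\partial_{x_k}$. The class of $p$-stems is invariant under the substitutions $z\mapsto x_0+rz$ with $x_0\in\R$, $r>0$, under multiplication by real numbers, and under addition of constants from $\Oc$.

The values of $f$ are read from the stem in the same way as for slice regular functions, compare \cite{BW}.

\begin{lemma}\label{values}
The function $f$ takes the value $c\in\Oc$ on the sphere $x+y\Sp$ if and only if $Q(W(z)-c)=0$. If $W$ is scalar and $c=\alpha+\beta J$ with $\alpha,\beta\in\R$ and $J\in\Sp$, this means that $W(z)=\alpha\pm i\beta$.
\end{lemma}

\begin{proof}
If $T=0$, both conditions say that $S=c$. If $T\ne0$, the equation $IT=c-S$ has the unique solution $I=(c-S)T^{-1}$. It satisfies $|I|=|c-S|/|T|$ and has real part $\langle c-S,T\rangle/|T|^2$. Thus $I\in\Sp$ exactly when $Q(W-c)=0$. In the scalar case $Q(W-c)=(W-\alpha)^2+\beta^2$.
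\end{proof}

Consequently, if a slice preserving function omits two real values or one non-real value, then its stem omits two distinct complex numbers.

\begin{definition}
Let $W$ be a $p$-stem defined in a punctured neighborhood of $z_0\in\C\cup\{\infty\}$. The corresponding singularity of $f$ is a real point, a sphere $x_0+y_0\Sp$, or the point at infinity. It is called \emph{essential} if there is no $N$ such that $|W(z)|=O(|z-z_0|^{-N})$ as $z\to z_0$, or $|W(z)|=O(|z|^N)$ when $z_0=\infty$.
\end{definition}

One may use $|f|$ instead of $|W|$ in this definition, since the maximum of $|f|$ on $x+y\Sp$ lies between $|W(z)|$ and $\sqrt2\,|W(z)|$.

\begin{example}
The functions $S=x^3-xy^2+x$ and $T=x^2y-\frac15y^3+\frac13y$ form a scalar $2$-stem. On the line $x=0$ its Jacobian equals $(1-y^2)(\frac13-\frac35y^2)$, which changes sign. So even polynomial stems can fold the plane.
\end{example}

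\section{Estimates for stem functions}

In this section we collect the tools that do not involve omitted values.

\begin{lemma}\label{harmonic}
Let $W$ be a $p$-stem on $U$.
\begin{enumerate}
\item On a bounded conjugation invariant open set with closure in $U$, the maximum of $|W|$ is attained on the boundary.
\item If $|W|\le M$ on $\Delta(z_0,r)\subset U$, then $S$ and $T$ extend holomorphically in $(x,y)$ to the bidisc with center $(x_0,y_0)$ and radius $c_0r$, and they are bounded there by $CM$.
\item There are constants $C_0$ and $\gamma\in(0,1)$ such that, whenever $\Delta(z,8r)\subset U$,
$$\sup_{\Delta(z,4r)}|W|\le C_0\Big(\sup_{\Delta(z,r)}|W|\Big)^{\gamma}\Big(\sup_{\Delta(z,8r)}|W|\Big)^{1-\gamma}.$$
\item A locally bounded sequence of $p$-stems has a subsequence which converges to a $p$-stem, locally uniformly with all derivatives.
\end{enumerate}
\end{lemma}

\begin{proof}
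For $(x,Y)\in\R\times\R^{p+1}$ put
$$u(x,Y)=\Big(S(x,|Y|),\ T(x,|Y|)\otimes\frac{Y}{|Y|}\Big).$$
This map is smooth, because $S$ and $T/y$ are even in $y$. By \eqref{system},
$$S_{xx}+S_{yy}+\frac pyS_y=0,\qquad T_{xx}+T_{yy}+\frac pyT_y-\frac p{y^2}T=0,$$
so $u$ is harmonic. We have $|u|=|W|$, and on the plane $Y=(y,0,\dots,0)$ the nonzero components of $u$ are $S$ and $T$. The supremum of $|u|$ on a ball centered in this plane equals the supremum of $|W|$ on the disc with the same center and radius. The assertions now follow from the maximum principle, the interior derivative estimates \cite[Theorem 2.10]{GT} and the three balls inequality \cite{KM} for harmonic functions.
\end{proof}

Let $\mu$ be the probability measure on $[-1,1]$ proportional to $(1-t^2)^{p/2-1}dt$. The next formula is a form of the classical Laplace integral for axially symmetric potentials, see \cite{Weinstein}.

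\begin{lemma}\label{laplace}
Suppose that $U$ meets $\R$. A $p$-stem $W$ on $U$ is determined by its restriction $\varphi$ to any real interval. If $\varphi$ extends holomorphically to a disc $\Delta\subset U$ centered on $\R$, then
\begin{equation}\label{lap}
W(x+iy)=\int_{-1}^1\varphi(x+iyt)(1+t)\,d\mu(t)\qquad\text{in }\Delta.
\end{equation}
In particular, $\sup_\Delta|W|\le\sup_\Delta|\varphi|$.
\end{lemma}

\begin{proof}
Suppose that $W=y^kw(x)+O(y^{k+1})$ with $k\ge1$. The equation gives $ikw=p\im w$, hence $w=0$. By analyticity, a stem that vanishes on an interval vanishes identically. The right side of \eqref{lap} has
$$S=\int\varphi(x+iyt)\,d\mu,\qquad T=-i\int\varphi(x+iyt)\,t\,d\mu.$$
Thus $S_y=-T_x$, and an integration by parts gives
$$S_x-T_y=\int\varphi'(x+iyt)(1-t^2)\,d\mu=\frac py\,T .$$
So it is a $p$-stem with restriction $\varphi$. Finally, $(1+t)\,d\mu$ is a probability measure.
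\end{proof}

Let $P_d$ be the scalar $p$-stem with $\varphi(x)=x^d$. It is homogeneous of degree $d$. In polar coordinates the equation for a $p$-stem becomes
\begin{equation}\label{polar}
r\partial_rW+i\partial_\theta W=\frac{p\,\bar z\,T}{y}.
\end{equation}

\begin{proposition}\label{poly}
Let $W$ be a nonconstant $p$-stem on $\C$ whose singularity at infinity is not essential. Then the induced function maps $\Oc$ onto $\Oc$. If $W$ is scalar and $a\in\C$, then $W-a$ has positive winding number along all large circles $|z|=r$.
\end{proposition}

\begin{proof}
The harmonic map $u$ of Lemma \ref{harmonic} is a polynomial by Liouville's theorem. Hence $W=\sum_{k\le d}P_ka_k$, with $a_k\in\Oc$, $a_d\neq0$ and $d\ge1$. On the unit circle, \eqref{polar} gives
$$\partial_\theta P_d=i\,d\,P_d-\frac{ip\bar z}{y}\im P_d.$$
This is a real linear differential equation on $(0,\pi)$ and on $(\pi,2\pi)$. Since $P_d(\pm1)\ne0$, the function $P_d$ has no zero on the circle.

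At a non-real point where $P_d$ is real we get $\partial_\theta\arg P_d=d$. At the points $\pm1$, formula \eqref{lap} gives $\partial_\theta\arg P_d=d\int t^2d\mu>0$. So the continuous branch of $\arg P_d$ which starts from $0$ at $\theta=0$ never returns to $0$, and $P_d$ has positive winding number. This proves the second assertion. For $c\in\Oc$ we have
$$Q(W-c)=|a_d|^2P_d^2+O(|z|^{2d-1}).$$
Hence $Q(W-c)$ has positive winding number along large circles and must vanish somewhere. Lemma \ref{values} completes the proof.
\end{proof}

The following lemma carries upper bounds across the real axis.

\begin{lemma}\label{domar}
Let $W$ be a $p$-stem on $\Delta(x_0,r)$, where $x_0\in\R$. Suppose that
$$\log|W(z)|\le M(r/|y|)^A\qquad\text{for }y\neq0,$$
with $M\ge1$ and $A>0$. Then $\log|W|\le C_AM$ on $\Delta(x_0,r/2)$.
\end{lemma}

\begin{proof}
We may assume that $x_0=0$ and $r=1$. Let $\Lambda$ be a large constant. Suppose that $L:=\log|W(z)|\ge\Lambda M$ at a point $z$ with $|z|<3/4$, and put $\delta=(2M/L)^{1/A}$. Then $\log|W|\le L/2$ wherever $|y|\ge\delta$. In particular $|\im z|<\delta$. We apply Lemma \ref{harmonic}(3) with center $\re z+2i\delta$ and radius $\delta$. This gives
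$$L\le\log C_0+\frac\gamma2L+(1-\gamma)\sup_{\Delta(z,11\delta)}\log|W|.$$
If $\Lambda$ is large, there is therefore a point of $\Delta(z,11\delta)$ where $\log|W|\ge(1+\gamma/4)L$.

Starting from a point of $\Delta(0,1/2)$, we repeat this step. The total displacement is at most
$$11(2/\Lambda)^{1/A}\sum_{k\ge0}(1+\gamma/4)^{-k/A},$$
which is less than $1/4$ for large $\Lambda$. So $W$ would be unbounded on $\Delta(0,3/4)$, which is absurd.
\end{proof}

For $z\in U\setminus\R$ we denote by $d(z)$ the distance from $z$ to $\R\cup\partial U$. We shall use Zalcman's choice of scale in the following form.

\begin{lemma}\label{zalcman}
Let $g_j\ge0$ be continuous functions on discs $\Delta(w_j,d_j)\subset\{y>0\}$, and assume that $d_jg_j(w_j)\to\infty$. Then there are points $z_j$ and numbers $t_j\to\infty$ such that, with $\rho_j=1/g_j(z_j)$,
$$\Delta(z_j,t_j\rho_j)\subset\Delta(w_j,d_j/2)\qquad\text{and}\qquad \rho_jg_j\le2\ \text{ on }\Delta(z_j,t_j\rho_j).$$
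If $W_j$ are $p$-stems on these discs, then $V_j(\zeta)=W_j(z_j+\rho_j\zeta)$ satisfies
\begin{equation}\label{eps}
\db V_j=\varepsilon_j\im V_j,\qquad\text{where }\varepsilon_j\to0\text{ in }C^1_{\rm loc}(\C).
\end{equation}
\end{lemma}

\begin{proof}
Let $z_j$ maximize $(d_j/2-|z-w_j|)g_j(z)$ on the closed disc of radius $d_j/2$, and let $2t_j$ be the maximum. Then $t_j\ge d_jg_j(w_j)/4$. On $\Delta(z_j,t_j\rho_j)$ the first factor is at least half of its value at $z_j$, so $g_j\le2g_j(z_j)$ there. Finally, $\varepsilon_j=p\rho_j/(2y)$, where $y\ge d_j/2\ge t_j\rho_j$.
\end{proof}

We also need two standard facts.
\begin{itemize}
\item[(a)] If the maps $H_j$ are bounded in $C^1_{\rm loc}$ and $\db H_j\to0$ in $C^1_{\rm loc}$, then a subsequence converges in $C^1_{\rm loc}$ to a holomorphic map. This follows from the interior Schauder estimates for $\db$.
\item[(b)] If continuous functions without zeros converge locally uniformly to an entire function, then the limit has no zeros or vanishes identically. This follows from the invariance of the winding number.
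\end{itemize}

\section{Stem functions omitting two values}

Throughout this section $a$ and $b$ are two distinct complex numbers, the constants may depend on them, and $W$ is a scalar $p$-stem which omits $a$ and $b$. We write
$$\ell=\ell_W:=\log(e+|W|)\ge1 .$$
We begin with a Harnack inequality off the real axis.

\begin{lemma}\label{harnack}
There is a constant $C$, independent of $U$ and $W$, such that
$$|\nabla W(z)|\le \frac{C}{d(z)}\,(e+|W(z)|)\,\ell(z),\qquad z\in U\setminus\R .$$
In particular, $\log\ell$ is locally Lipschitz and $|\nabla\log\ell|\le C/d$.
\end{lemma}

\begin{proof}
Suppose not. Then Lemma \ref{zalcman} applies to a sequence $W_j$ and to the functions $g_j=|\nabla W_j|/((e+|W_j|)\ell_{W_j})$. Put $\lambda_j=\ell_{V_j}(0)$. For $|\zeta|<t_j$ we have
$$|\nabla V_j|\le2(e+|V_j|)\ell_{V_j},\qquad |\nabla V_j(0)|=(e+|V_j(0)|)\lambda_j .$$
It follows that $e^{-2|\zeta|}\le\ell_{V_j}(\zeta)/\lambda_j\le e^{2|\zeta|}$.

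Assume first that $\lambda_j$ has a bounded subsequence. Along it, $V_j$ is bounded in $C^1_{\rm loc}$. By \eqref{eps} and (a), a further subsequence converges to a nonconstant entire function. By (b) this function omits $a$ and $b$, contrary to the classical Picard theorem.

Assume now that $\lambda_j\to\infty$. Then $V_j\to\infty$ locally uniformly. On any fixed disc, for large $j$, we can set $H_j=\lambda_j^{-1}\log V_j$, with the principal value at $0$. These functions are bounded in $C^1_{\rm loc}$, they have positive real part, and $|\nabla H_j(0)|\to1$. Moreover,
$$\db H_j=\frac{\varepsilon_j}{\lambda_j}\,\frac{\im V_j}{V_j}.$$
The last quotient has modulus at most $1$, and its gradient is at most $\lambda_j|\nabla H_j|$. So $\db H_j\to0$ in $C^1_{\rm loc}$. By (a) we obtain a nonconstant entire function with nonnegative real part, contrary to Liouville's theorem.
\end{proof}

\begin{corollary}\label{schottky}
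Let $z_0\in U^+$ and let $K\subset U$ be compact. Then
$$\max_K\ell\le C\ell(z_0).$$
If $K\cap\R=\emptyset$, then also $\ell(z_0)\le C\min_K\ell$. The constant depends on $(U,K,z_0)$ but not on $W$, and it is unchanged by the substitutions $z\mapsto x_0+rz$.
\end{corollary}

\begin{proof}
For $K\cap\R=\emptyset$ we integrate $|\nabla\log\ell|\le C/d$ along paths in $U^+$ and use $\ell(\bar z)=\ell(z)$. Now let $x_0\in\R$ and $\Delta(x_0,4r)\subset U$. For $z\in\Delta(x_0,r)$ with $y>0$, we integrate along the vertical segment from $z$ to $x+ir$, and then horizontally to $x_0+ir$. This gives
$$\ell(z)\le C(r/y)^{A}\,\ell(x_0+ir)$$
with a fixed exponent $A$. By Lemma \ref{domar}, $\ell\le C\ell(x_0+ir)$ on $\Delta(x_0,r/2)$. A finite covering of $K$ completes the proof.
\end{proof}

So far we have only used that $a$ and $b$ are omitted off the real axis. This cannot suffice for a Picard theorem, as the function $\cos z$ shows in the holomorphic case. We now use the omitted values on the axis, through a winding number. To treat the origin and infinity together, we fix $\sigma\in\{1,-1\}$ and put
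$$m(s)=\log\max\{|W(z)|:\ |z|=e^{\sigma s}\}.$$

\begin{proposition}\label{growth}
Assume that $\re a=0$. There are constants $m_*$ and $C$ with the following property. Let $s_0\le s_1$, and let $W$ be a scalar $p$-stem which omits $a$ and $b$ on the annulus
$$s_0-3<\sigma\log|z|<s_1+3 .$$
Let $w$ be the winding number of $W-a$ along the circles $|z|=r$ in this annulus. If $m$ is nondecreasing and $m(s_0)\ge m_*$, then
$$m(s_1)\le Cm(s_0)+C(1+|w|)(1+s_1-s_0).$$
\end{proposition}

\begin{proof}
Let $\delta\in(0,\pi/4)$ be a small number to be fixed at the end. Constants without the subscript $\delta$ do not depend on it.

\emph{Step 1: $W$ is large away from the axis.} Let $s\in[s_0,s_1]$ and $m_*\ge1$. We apply Corollary \ref{schottky} on the annulus $|\sigma\log|z|-s|<3$, with $z_0=ie^{\sigma s}$. This gives
\begin{equation}\label{doubling}
m(s+2)\le Cm(s).
\end{equation}
It also gives $\ell\ge c_\delta m(s)$ on the arc
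$$\Gamma_s=\{e^{\sigma s+i\theta}:\ \delta\le\theta\le\pi-\delta\},$$
and $\ell\ge c\,m(s)$ on the part where $\pi/4\le\theta\le3\pi/4$. We choose $m_*$, depending on $\delta$, so large that $|W|\ge\max(e,2|a|)$ on all the arcs $\Gamma_s$. Then $\log|W|\ge\ell/2$ there. So the function
$$\Phi(s)=\int_\delta^{\pi-\delta}\log|W(e^{\sigma s+i\theta})|\,d\theta$$
satisfies
\begin{equation}\label{Phi}
c\,m(s)\le\Phi(s)\le\pi m(s).
\end{equation}

\emph{Step 2: the derivative of $\Phi$.} We divide \eqref{polar} by $W$ and take real parts. Since $|T|\le|W|$,
$$\big|r\partial_r\log|W|-\partial_\theta\arg W\big|\le\frac p{\sin\theta}\qquad\text{on }\Gamma_s.$$
Hence $|\Phi'(s)|\le|\Theta(s)|+C_\delta$, where $\Theta(s)$ is the increment of $\arg W$ along $\Gamma_s$.

The circle $|z|=e^{\sigma s}$ consists of $\Gamma_s$, its conjugate arc, and two short arcs centered at $\pm e^{\sigma s}$. By symmetry, $\arg W$ has the increment $\Theta(s)$ along the conjugate arc too, when this arc is traversed counterclockwise. On these two long arcs $|W|\ge2|a|$, so the increment of $\arg(W-a)$ along each of them differs from $\Theta(s)$ by less than $\pi$.

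Let $n_\pm(s)$ be the number of zeros of $\re(W-a)=S$ on the short arcs. Between consecutive zeros, $W-a$ stays in a half plane. So the increment of $\arg(W-a)$ along a short arc is at most $\pi(1+n_\pm(s))$ in modulus. The four increments add up to $2\pi w$. Therefore
\begin{equation}\label{derivative}
|\Phi'(s)|\le\pi|w|+\frac\pi2\big(n_+(s)+n_-(s)\big)+C_\delta .
\end{equation}

\emph{Step 3: the zeros on the short arcs.} We claim that there is a constant $\delta_0>0$ such that, for $\delta<\delta_0$ and $s\in[s_0,s_1]$,
\begin{equation}\label{zeros}
\int_{s-1/2}^{s+1/2}n_\pm(t)\,dt\le\frac{C}{\log(\delta_0/\delta)}\big(1+m(s+2)-m(s)\big).
\end{equation}
By a dilation we may assume that $s=0$. We treat $n_+$, the other case being the same. Since $m$ is nondecreasing, $|W|\le M^*:=e^{m(2)}$ on the annulus $|\log|z||\le2$.

Let $\varphi$ be the restriction of $W$ to the positive axis, and let $J=[e^{-1/2},e^{1/2}]$. By Lemma \ref{harmonic}(2), $\varphi$ extends holomorphically to a fixed connected neighborhood $N$ of $J$, with $|\varphi|\le C_1M^*$. For each $r\in J$, the function $\theta\mapsto S(r\cos\theta,r\sin\theta)$ extends holomorphically to a fixed disc $|\theta|<\delta_0$ with the same bound. Its value at $\theta=0$ is $\varphi(r)$. The classical Jensen inequality now gives
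\begin{equation}\label{jensen}
n_+(t)\log\frac{\delta_0}\delta\le|v(e^{\sigma t})|\quad\text{for }|t|\le\tfrac12,\qquad\text{where } v:=\log\frac{|\varphi|}{C_1M^*}.
\end{equation}

Let $\Delta$ be a small fixed disc centered at $1$ with closure in $N$. Every subharmonic function $v\le0$ on $N$ satisfies
\begin{equation}\label{subh}
\int_J|v|\,dx\le C\inf_\Delta|v|.
\end{equation}
Indeed, the functions $v\le0$ normalized by $\sup_\Delta v=-1$ are bounded in $L^1_{\rm loc}(N)$, by \cite[Theorem 4.1.9]{Hormander}. So their Riesz masses, and the harmonic parts in their Riesz decompositions, are uniformly bounded near $J$. The logarithmic kernel is uniformly integrable on $J$, and \eqref{subh} follows.

We apply Lemma \ref{harmonic}(3) along chains of small discs from $\Delta$ to the points of the unit circle, and then Lemma \ref{laplace}. For a fixed $\gamma'\in(0,1)$ we obtain
$$e^{m(0)}\le C\Big(\sup_\Delta|W|\Big)^{\gamma'}(M^*)^{1-\gamma'}\le C\Big(\sup_\Delta|\varphi|\Big)^{\gamma'}(M^*)^{1-\gamma'}.$$
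Thus $\inf_\Delta|v|\le C(1+m(2)-m(0))$. Together with \eqref{jensen} and \eqref{subh}, this proves \eqref{zeros}.

\emph{Step 4: conclusion.} We add \eqref{zeros} for $s=s_0,s_0+1,\dots$ in $[s_0,s_1]$ and for $s=s_1$. The differences $m(s+2)-m(s)$ telescope, and their sum is at most $3m(s_1+2)$. By \eqref{doubling} this is at most $Cm(s_1)$. Integrating \eqref{derivative} and using \eqref{Phi}, we get
$$c\,m(s_1)\le\pi m(s_0)+(\pi|w|+C_\delta)(1+s_1-s_0)+\frac{C}{\log(\delta_0/\delta)}\,m(s_1).$$
We fix $\delta$ so small that the last coefficient is at most $c/2$. This also fixes $m_*$, and the assertion follows.
\end{proof}

\section{Picard and Montel theorems}

In this section we prove the main results on slice preserving functions. We recall that the case $p=2$ is that of the slice Dirac operator.

\begin{theorem}[Great Picard theorem]\label{picard}
Let $f$ be a slice preserving $p$-regular function with an essential singularity at a real point, on a sphere, or at infinity. Then $f$ takes every value $c\in\Oc$ in every neighborhood of the singularity, with at most one exception. The exceptional value, if there is one, is real.
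\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{values}, the stem $W$ omits two distinct complex numbers $a$ and $b$ in a symmetric punctured neighborhood of the singular point $z_0$. After subtracting a real constant we may assume that $\re a=0$.

Let $z_0$ be real or infinite. In the first case we may assume that $z_0=0$. We choose $\sigma$ so that $s\to+\infty$ corresponds to $z\to z_0$. By the maximum principle,
$$m(s)\le\max(m(s'),m(s''))\qquad\text{for } s'<s<s''.$$
Since $m$ is unbounded above as $s\to+\infty$, it is eventually nondecreasing and tends to $+\infty$. The winding number of $W-a$ is the same on all the circles. Proposition \ref{growth} gives $m(s)=O(s)$, so the singularity is not essential.

Now let $\im z_0>0$. The maximum of $|W|$ on the circle $|z-z_0|=r$ tends to infinity as $r\to0$, since otherwise $W$ would be bounded near $z_0$ by the maximum principle. By Lemma \ref{harnack}, the values of $\ell$ on such a circle are comparable, with a constant independent of $r$. Hence $W\to\infty$ as $z\to z_0$. Near $z_0$ we have $\db W=BW$, where $B=pT/(2yW)$ is bounded. The Cauchy transform $h$ of $B$ over a small disc is bounded, and $We^{-h}$ is holomorphic in the punctured disc. This function tends to infinity, so it has a pole. Again the singularity is not essential.
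\end{proof}

\begin{corollary}[Little Picard theorem]\label{little}
A nonconstant slice preserving $p$-regular function on $\Oc$ omits at most one value, and this value is real.
\end{corollary}

\begin{proof}
Apply Theorem \ref{picard} if the singularity at infinity is essential, and Proposition \ref{poly} if it is not.
\end{proof}

\begin{example}
The exception does occur. The stem with $\varphi(x)=e^x$ is
$$W=e^x\big(h(y)-ih'(y)\big),\qquad h(y)=\int\cos(yt)\,d\mu(t).$$
For $p=2$ we have $h(y)=\sin y/y$. Since $h''+ph'/y+h=0$ and $h(0)=1$, the functions $h$ and $h'$ have no common zero. So the induced function omits the value $0$.
\end{example}

\begin{corollary}
Let $n\ge3$, and let $H$ be a harmonic function on $\R^n$ which is invariant under the rotations about a line. If $H$ is not affine, then $\nabla H:\R^n\to\R^n$ omits at most one vector, and this vector is parallel to the line.
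\end{corollary}

\begin{proof}
Let $x$ be the coordinate along the line and $y$ a signed coordinate in a perpendicular direction. Then $W=H_x-iH_y$ is a nonconstant scalar $(n-2)$-stem. The gradient takes the value $(\alpha,v)\in\R\times\R^{n-1}$ if and only if $W$ takes the value $\alpha+i|v|$. Corollary \ref{little} and Lemma \ref{values} give the result.
\end{proof}

\begin{theorem}[Montel theorem]\label{montel}
Let $f_j$ be slice preserving $p$-regular functions on $\Omega_U$ which all omit the same two real values, or the same non-real value. Then a subsequence converges locally uniformly, either to a $p$-regular function or to $\infty$.
\end{theorem}

\begin{proof}
The stems $W_j$ omit two fixed numbers $a\ne b$, and we may assume that $\re a=0$. Fix $z_0\in U^+$. If $W_j(z_0)$ has a bounded subsequence, we conclude by Corollary \ref{schottky} and Lemma \ref{harmonic}(4). Otherwise Corollary \ref{schottky} shows that $W_j\to\infty$ locally uniformly on $U\setminus\R$. Since $|f_j|=|W_j|$, it remains to prove that the convergence is also uniform near the real points.

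Suppose not. Along a subsequence there are points $z_j=x_j+iy_j$, with $y_j\ge0$, which converge to a point of $U\cap\R$ and at which $W_j(z_j)$ is bounded. If $y_j>0$, we apply Corollary \ref{schottky} on the disc $\Delta(x_j,2y_j)$. In all cases we obtain $|W_j(x_j)|\le L$ for some constant $L$.

Put $L'=\max(2L,e^{m_*})$. For each small fixed $\rho$, the maximum of $|W_j|$ on the circle $|z-x_j|=\rho$ tends to infinity. So there are radii $\rho_j\to0$ for which this maximum equals $L'$. The stems $V_j(\zeta)=W_j(x_j+\rho_j\zeta)$ omit $a$ and $b$ on discs which exhaust $\C$. Proposition \ref{growth}, with $\sigma=1$, $s_0=0$ and $w=0$, gives
$$\log\max_{|\zeta|=r}|V_j|\le C(1+\log r)$$
for each $r\ge1$ and all large $j$, with $C$ independent of $r$ and $j$.

A subsequence therefore converges to a $p$-stem $V$ on $\C$ of polynomial growth. It is nonconstant, because $|V(0)|\le L<L'=\max_{|\zeta|=1}|V|$. By Proposition \ref{poly}, $V-a$ has positive winding number along a large circle. The same is then true of $V_j-a$ for large $j$. This is impossible, since $V_j$ omits $a$ in the enclosed disc.
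\end{proof}

\section{Omitted values in the general case}

We now allow $S$ and $T$ to take arbitrary octonionic values. Two real dimensions are already enough to destroy the results of Section 5.

\begin{example}\label{wave}
Let $E(x)=\cos x+e_1\sin x$ and $k(y)=\int e^{yt}d\mu(t)$, so that $k''+pk'/y=k$. For $p=2$ we have $k(y)=\sinh y/y$. Then
$$S=k(y)E(x),\qquad T=k'(y)E'(x)$$
define a $p$-stem on $\C$. For $y\ge0$,
$$|S|-|T|=k(y)-k'(y)=\int_{-1}^1(1-t)e^{yt}d\mu(t)\ge\kappa:=\int_0^1(1-t)\,d\mu(t)>0 ,$$
and $\kappa=1/4$ for $p=2$. If $c=\sum c_ne_n$ satisfies $c_0^2+c_1^2<\kappa^2$, then $|S-c|>|T|$ everywhere. Hence the induced function $f$ omits the open set
$$\{c\in\Oc:\ c_0^2+c_1^2<\kappa^2\},$$
which has infinite volume. The functions $f(jq)$, $j=1,2,\dots$, omit the same set. They equal $1$ at the origin and tend to infinity at every non-real point, so they do not form a normal family. Also, $|f|$ attains a positive minimum, so $f$ is not an open map.
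\end{example}

The next theorem shows that the omitted set is nevertheless small at large scales. We denote by $B_R$ the ball of radius $R$ about the origin of $\Oc$, and by $\operatorname{vol}$ the Lebesgue measure.

\begin{theorem}\label{density}
Let $f$ be a $p$-regular function with an essential singularity, and let $X$ be the set of values omitted by $f$ in a given punctured neighborhood of it. Then
$$\liminf_{R\to\infty}\frac{\operatorname{vol}(X\cap B_R)}{\operatorname{vol}(B_R)}=0 .$$
The same holds for the set of values omitted by any nonconstant $p$-regular function on $\Oc$. In particular, $X$ contains no open cone.
\end{theorem}

\begin{proof}
By Proposition \ref{poly}, it suffices to prove the first assertion. We may assume that the neighborhood is $\Omega_U$, where $U^+$ is the upper part of a punctured disc or of the exterior of a disc. The set $X$ is Borel, because $f(\Omega_U)$ is $\sigma$-compact. Suppose that there are $\eta>0$ and $R_0\ge e$ such that
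$$\operatorname{vol}(X\cap B_R)\ge\eta R^8\qquad\text{for all }R\ge R_0.$$
We claim that
\begin{equation}\label{lipschitz}
|\nabla W(z)|\le\frac C{d(z)}\,(R_0+|W(z)|),\qquad z\in U^+.
\end{equation}

If the claim fails, Lemma \ref{zalcman} applies to $g=|\nabla W|/(R_0+|W|)$. We put
$$R_j=R_0+|W(z_j)|,\qquad H_j(\zeta)=R_j^{-1}W(z_j+\rho_j\zeta).$$
Then $|H_j(0)|\le1$, $|\nabla H_j(0)|=1$ and $|\nabla H_j|\le2(1+|H_j|)$. Hence $1+|H_j|\le2e^{2|\zeta|}$. By \eqref{eps} and (a), a subsequence converges to a nonconstant entire map $H:\C\to\C^8$ of exponential type.

The sets $X_j=R_j^{-1}(X\cap B_{R_j})$ lie in $B_1$ and have measure at least $\eta$. So the set $X_\infty$ of points which belong to infinitely many of them has measure at least $\eta$. For $c\in X_j$, the function $Q(H_j-c)$ has no zeros, by Lemma \ref{values}. By (b) and the Hadamard factorization, for each $c\in X_\infty$ the function
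$$Q(H-c)=Q(H)-2H\cdot c+|c|^2$$
is a constant multiple, possibly zero, of an exponential $e^{\beta\zeta}$.

All these functions lie in a space of dimension at most $10$, and distinct exponentials are linearly independent. So there is one $\beta$ for which the set
$$\{c\in\R^8:\ Q(H-c)\in\C e^{\beta\zeta}\}$$
has positive measure. This set is real algebraic, hence it is all of $\R^8$. Comparing coefficients in $c$, we find that the constant $1$ and all the components of $H$ belong to $\C e^{\beta\zeta}$. Thus $\beta=0$ and $H$ is constant. This contradiction proves \eqref{lipschitz}.

The function $L=\log(R_0+|W|)$ therefore satisfies $|\nabla L|\le C/d$. If the singular point $z_0$ is not real, then $d(z)=|z-z_0|$ near it. Integration gives $L=O(\log(1/|z-z_0|))$, and the singularity is not essential.

Suppose that $z_0$ is $0$ or $\infty$. Then $d(z)\ge|y|/2$ near $z_0$. We integrate along the imaginary axis and then along the circle $|z|=r$, and obtain
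$$L(z)\le C\big(1+|\log r|\big)+C\log\frac r{|y|}\le C\big(1+|\log r|\big)\frac r{|y|}.$$
Lemma \ref{domar}, applied on the discs $\Delta(\pm r,r/2)$, now shows that $L\le C(1+|\log r|)$ on the whole circle. Again the singularity is not essential, which is a contradiction.
\end{proof}

\begin{remark}
We do not know whether the lower limit in Theorem \ref{density} can be replaced by a limit. The proof needs omitted values at all large scales, because the numbers $R_j$ are not at our disposal.
\end{remark}

\section{Bloch theorem}

In this last section we show that the Bloch theorem holds for all $p$-regular functions. We say that $f$ has a \emph{schlicht ball} of radius $b$ if it maps some open set diffeomorphically onto a Euclidean ball of radius $b$ in $\Oc$. As in the classical proof, we rescale at a point where $(1-|z|)|\nabla W|$ is maximal.

\begin{theorem}\label{bloch}
There is a constant $b_p>0$ such that every $p$-regular function $f$ on the unit ball of $\Oc$ with $|\partial_{x_0}f(0)|=1$ has a schlicht ball of radius $b_p$.
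\end{theorem}

\begin{proof}
Suppose not. Replacing $f(q)$ by $2f(q/2)$, we obtain $p$-regular functions $f_j$ near the closed unit ball, with $|\nabla W_j(0)|\ge1$, which have no schlicht ball of radius $1/j$ there. We divide $f_j$ by the maximum of $(1-|z|)|\nabla W_j(z)|$, which is at least $1$. Then there are points $z_j=x_j+iy_j$, with $y_j\ge0$, such that
\begin{equation}\label{blochnorm}
|\nabla W_j(z)|\le\frac1{1-|z|},\qquad|\nabla W_j(z_j)|=\frac1{\rho_j},\qquad\rho_j:=1-|z_j| .
\end{equation}
Passing to a subsequence, we may assume that $y_j/\rho_j\to\eta\in[0,\infty]$.

\emph{Case 1: $\eta<\infty$.} The unit disc contains the convex hull of $\Delta(z_j,\rho_j)$ and $\Delta(\bar z_j,\rho_j)$. By \eqref{blochnorm}, the $p$-stems
$$V_j(\zeta)=W_j(x_j+\rho_j\zeta)-W_j(x_j)$$
are locally bounded on the set of points at distance less than $1$ from the segment $[-i\eta,i\eta]$. A subsequence converges there to a $p$-stem $V$ with $|\nabla V(i\eta)|=1$. By Lemma \ref{laplace}, the restriction $\varphi$ of $V$ to the real axis is not constant. We choose a real $x$ with $\varphi'(x)\neq0$.

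On the axis, \eqref{system} gives $S_x=(p+1)T_y$. So the real analytic function induced by $V$ has at $x$ the differential
$$h\mapsto\Big(h_0+\frac{h-h_0}{p+1}\Big)\varphi'(x),$$
where $h_0$ is the real part of $h\in\Oc$. This map is invertible. The differential is then also invertible at a nearby non-real point. Near that point the induced functions $f_j(x_j+\rho_jq)-f_j(x_j)$ converge in $C^1$. By the inverse function theorem they have schlicht balls of a fixed radius for large $j$, a contradiction.

\emph{Case 2: $\eta=\infty$.} We join $z_j$ radially to $(1-y_j)z_j$, and then vertically to the real axis, where $T_j=0$. Integrating \eqref{blochnorm} along this path, we get
$$|T_j(z_j)|\le\log(1+y_j/\rho_j)+1=o(y_j/\rho_j).$$
For $|\zeta|<1$ we write
$$\widetilde W_j(\zeta)=\widetilde S_j+i\widetilde T_j:=W_j(z_j+\rho_j\zeta),\qquad V_j=\widetilde W_j-\widetilde W_j(0).$$
The maps $V_j$ are bounded in $C^1_{\rm loc}$, and
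$$\db V_j=\frac{p\rho_j}{2(y_j+\rho_j\im\zeta)}\big(T_j(z_j)+\im V_j\big)\to0\quad\text{in }C^1_{\rm loc}.$$
By (a), a subsequence converges in $C^1_{\rm loc}$ to a holomorphic map $V$ with $V'(0)\neq0$.

Since $\im V$ is not constant, we can pass to a subsequence and choose $\zeta_0$ such that $V'(\zeta_0)\ne0$ and the numbers $\tau_j=|\widetilde T_j(\zeta_0)|$ stay away from $0$. We may also assume that
$$1/\tau_j\to\lambda\in[0,\infty),\qquad u_j:=\widetilde T_j(\zeta_0)/\tau_j\to u .$$
The vectors $iu-v$, with $v\in\Oc$ a unit vector orthogonal to $u$, span $\C^8$. So one of them, say $\nu=iu-v$, satisfies $\nu\cdot V'(\zeta_0)\neq0$. We choose unit vectors $v_j\perp u_j$ with $v_j\to v$, and we put
$$\nu_j=iu_j-v_j,\qquad c_j=\widetilde S_j(\zeta_0)+\tau_jv_j .$$
Then $\widetilde W_j(\zeta_0)-c_j=\tau_j\nu_j$ and $Q(\nu_j)=0$.

For $h\in\Oc$ let $Z_j(\zeta,h)=V_j(\zeta)-V_j(\zeta_0)-h$, and define $Z$ in the same way from $V$. Then
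$$\frac1{\tau_j}Q\big(\widetilde W_j(\zeta)-c_j-h\big)=2\nu_j\cdot Z_j+\frac1{\tau_j}Q(Z_j)\ \longrightarrow\ 2\nu\cdot Z+\lambda Q(Z)$$
in $C^1$ near $(\zeta_0,0)$. All these functions vanish at $(\zeta_0,0)$. The limit is holomorphic in $\zeta$, with derivative $2\nu\cdot V'(\zeta_0)\neq0$ at that point. By the implicit function theorem, there is $b>0$ such that for all large $j$ there is a $C^1$ function $\zeta_j(h)$ on $|h|<b$ with
$$Q\big(\widetilde W_j(\zeta_j(h))-c_j-h\big)=0,\qquad\widetilde T_j(\zeta_j(h))\ne0 .$$

As in Lemma \ref{values}, we set $x+iy=z_j+\rho_j\zeta_j(h)$ and
$$q_j(h)=x+yI,\qquad I=\big(c_j+h-S_j(x,y)\big)T_j(x,y)^{-1}\in\Sp .$$
The map $q_j$ is of class $C^1$, and $f_j(q_j(h))=c_j+h$. Hence $q_j$ is an injective local diffeomorphism, and $f_j$ maps its image diffeomorphically onto a ball of radius $b$. This is again a contradiction.
\end{proof}

\begin{corollary}
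A nonconstant $p$-regular function on $\Oc$ has schlicht balls of every radius.
\end{corollary}

\begin{proof}
By Lemma \ref{laplace} there is a real point $x$ with $\partial_{x_0}f(x)\ne0$. We apply Theorem \ref{bloch} to $f(x+Rq)/(R|\partial_{x_0}f(x)|)$ and let $R\to\infty$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{bloch} is by compactness and gives no numerical value for $b_p$. The same applies to the constants in Section 4.
\end{remark}

\end{document}
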